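\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\h}{\mathbb{H}}
\newcommand{\bd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}
\newcommand{\example}[1]{\medskip\noindent\textit{#1}}

\title{Small curvature laminations in non-Haken 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-Haken hyperbolic homology 3-spheres containing codimension-one laminations with arbitrarily small principal curvatures. In these examples the curvatures are $O(1/V)$, where $V$ is the volume. We also find a universal $c>0$ such that, in any closed hyperbolic 3-manifold of volume $V$, a lamination with principal curvatures at most $c/V^2$ lies in finitely many closed leaves and interval bundles bounded by closed leaves. Thus Zeghib's theorem on totally geodesic laminations survives perturbations that are polynomially small in the volume, but under a uniform curvature bound even its topological consequence fails.
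\end{abstract}

\maketitle

\section{Introduction}

A theorem of Zeghib \cite{Zeghib} says that a totally geodesic codimension-one lamination of a closed hyperbolic 3-manifold has finitely many leaves, all of them closed. A manifold containing such a lamination is therefore Haken. Breslin \cite{Breslin} asked what remains true when the leaves only have small principal curvatures. He proved that below a universal curvature bound every boundary leaf has noncyclic fundamental group, provided that no complementary region is an interval bundle. He also described an example of Leininger with no compact leaf. That example is assembled from closed incompressible surfaces, so it leaves open whether a lamination of small enough curvature forces the manifold to be Haken. We show that it does not, and that closed leaves reappear once the curvature is polynomially small in the volume.

\begin{thm}\label{thm1}
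There are a constant $C$ and non-Haken closed hyperbolic integral homology spheres $M_j$, with $\vol(M_j)\to\infty$, such that $M_j$ contains a codimension-one lamination $\cL_j$ whose principal curvatures are at most $C/\vol(M_j)$ in absolute value. Every leaf of $\cL_j$ is noncompact and dense in $\cL_j$, and no complementary region is an interval bundle over a surface.
\end{thm}

\begin{thm}\label{thm2}
There is a constant $c>0$ with the following property. Let $\cL$ be a codimension-one lamination in a closed orientable hyperbolic 3-manifold $M$, with principal curvatures at most $c/\vol(M)^2$ in absolute value. Then $\cL$ is contained in a finite disjoint union of closed leaves and compact interval bundles, where the bundles are bounded by closed leaves and have fibers transverse to $\cL$. In particular $M$ is Haken. If no complementary region is an interval bundle over a surface, then every boundary leaf is closed.
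\end{thm}

So in volume $V$ the curvature threshold for a closed leaf, and for the Haken property, lies between $c/V^2$ and $C/V$. We do not determine the exact exponent.

The closest results after Breslin's concern closed surfaces. Han \cite{Han} (see also Al Assal and Lowe \cite{AL}) used the theorem of Ratner and Shah to show that, in a fixed closed manifold, embedded surfaces of sufficiently small curvature are homotopic to totally geodesic ones. No explicit bound is given there. Earlier, Leininger \cite[Theorem 5.2]{Leininger} proved an acylindricity theorem for the complement of a surface whose curvature is small in terms of its genus and injectivity radius. Theorem \ref{thm2} uses no homogeneous dynamics, and it contains the three-dimensional case of Zeghib's theorem.

\section{Examples}\label{examples}

Our 3-manifolds are orientable. Laminations are nonempty, have codimension one and have smooth leaves. We say that a surface or lamination has \emph{curvature at most $\delta$} if its principal curvatures lie in $[-\delta,\delta]$. For $\delta<1$, a \emph{$\delta$-plane} is a complete connected surface in $\h^3$ of curvature at most $\delta$. It is a properly embedded plane, its normal exponential map is a diffeomorphism onto $\h^3$, its inclusion is $(1-\delta^2)^{-1/2}$-bilipschitz, and its boundary at infinity is a Jordan curve \cite{Epstein,Leininger,Thurston}. In particular a closed leaf of curvature at most $\delta$ is $\pi_1$-injective, and its presence makes the manifold Haken.

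\example{Earlier examples.}
Three kinds of examples are discussed in \cite[Section 2]{Breslin}. The quasi-isometric laminations of Cannon--Thurston and of Fenley have leaves with cyclic fundamental group, so by Breslin's theorem their curvature cannot be small. A foliated interval bundle squeezed around a totally geodesic surface does have small curvature, and this is why interval bundles appear in Theorem \ref{thm2}. Finally, Leininger takes two totally geodesic surfaces crossing at a small angle, flattens them into a branched surface, and gives it irrational weights. We keep his idea of merging sheets at a small angle, but use a branched surface which admits no weights at all.

\example{A branched surface with one sector.}
Let $P$ be a pair of pants with boundary circles $\lambda_1,\lambda_2,\lambda_3$. Identify these three circles, and smooth the result so that collars of $\lambda_1$ and $\lambda_2$ merge and continue into a collar of $\lambda_3$. This gives a branched surface $B$ with branch equation $x=2x$, so $B$ carries no closed surface.

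It does carry a lamination. Let $\cC\subset[0,1]$ be the middle-thirds Cantor set. Form $\Lambda$ from $P\times\cC$ by gluing $\lambda_1\times\{x\}$ to $\lambda_3\times\{x/3\}$ and $\lambda_2\times\{x\}$ to $\lambda_3\times\{(x+2)/3\}$. This is a Cantor set version of Hirsch's foliation \cite{Hirsch}. The leaf through $P\times\{x\}$ contains $P\times\{x'\}$ whenever $x'$ is obtained by prefixing finitely many digits $0$ and $2$ to the ternary expansion of $x$. So every leaf is dense and noncompact.

\example{Homology spheres containing $B$.}
Let $S$ be the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the half-turns about lattice points, with each of the four punctures replaced by its circle of directions. For each $s\in\mathbb Q\cup\{\infty\}$ there are two straight arcs of slope $s$, which join the boundary circles in pairs, and a simple closed curve $\gamma_s$ separating them. The annulus $A_0=\{1/3\le x\le 2/3\}$ around $\gamma_\infty$ divides $S$ into two pairs of pants $P_+$ and $P_-$.

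Let $r=p/q$ be in lowest terms with $q\ge0$ even. Attach a 2-handle to $S\times[0,1]$ along $\gamma_r\times\{0\}$, and identify $S$ with $S\times\{1\}$. The result $H$ is a rational tangle exterior, hence a handlebody of genus two. Its boundary is the union of $S$ and two annuli $A_+$ and $A_-$. Since $q$ is even, we can label these so that both ends of $A_\pm$ lie on $P_\pm$.

The straight arcs of slope $r$ sweep out two meridian discs of $H$. Let $a,b$ be the dual basis of $\pi_1H$; these elements represent the cores of $A_+$ and $A_-$. The curve $\gamma_\infty$ crosses the two discs alternately. So it represents a cyclic word $w$ of length $2q$ in which $a^{\pm1}$ and $b^{\pm1}$ alternate.

Now identify both $P_+$ and $P_-$ with $P$, so that the gluing $P_+\to P_-$ reverses orientation, the circle $P_+\cap A_0$ becomes $\lambda_1$, and the circle $P_-\cap A_0$ becomes $\lambda_2$. Call the resulting manifold $X_r$. Its boundary is a single torus, in which
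\[
A_0 \text{ joins } \lambda_1 \text{ to } \lambda_2,\qquad
A_+ \text{ joins } \lambda_2 \text{ to } \lambda_3,\qquad
A_- \text{ joins } \lambda_3 \text{ to } \lambda_1 .
\]
Let $\lambda$ be the common slope of the $\lambda_l$, and fill $X_r$ along a slope $\mu$ which meets $\lambda$ once. Extending $P$ to the core $K$ of the solid torus gives a copy of $B$ with branch curve $K$.

The filled manifold is an integral homology sphere. Indeed $\lambda_1$ bounds the punctured torus $P_+\cup A_+$, so $a$ and $b$ vanish in $H_1(X_r)$. Thus $H_1(X_r)\cong\mathbb Z$ is detected by intersection with $P$, and $\mu$ has algebraic intersection $\pm1$ with $P$.

\section{Proof of Theorem \ref{thm1}}

We first show that one of any two consecutive fillings of $X_r$ is non-Haken. We then find $r$ and two consecutive fillings in both of which $B$ is nearly totally geodesic.

\begin{prop}\label{nonhaken}
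Let $r=p/q$ with $q>0$ even, and let $\mu$ meet $\lambda$ once. Suppose that the fillings of $X_r$ along $\mu$ and $\mu+\lambda$ are hyperbolic and have homotopically nontrivial cores. Then at least one of them is non-Haken.
\end{prop}

The model for this statement is the theorem of Hatcher and Thurston \cite{HT} that boundary slopes of 2-bridge knots are even integers. Step 2 below follows their analysis of level curves.

\begin{proof}
Write $X=X_r$. Suppose that the filling $M$ along $\mu+n\lambda$ is hyperbolic, has homotopically nontrivial core $K$, and contains a closed connected incompressible surface $\hat F$. Since $M$ is a homology sphere, $\hat F$ is two-sided. Isotope it to minimize $m=|\hat F\cap K|$. We will show that
\begin{equation}\label{parity}
\pm n\equiv k/2+\text{const}\pmod 2\qquad\text{for some }k\in\{\lfloor r\rfloor,\lceil r\rceil\},
\end{equation}
where the sign and the constant do not depend on $n$ or $\hat F$. This cannot hold for both $n=0$ and $n=1$.

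\step{1}{We have $m>0$.}
Suppose that $m=0$. Then $\Gamma=\pi_1M$ acts on the tree dual to $\hat F$ with no global fixed point, and $\lambda$ is elliptic. In the universal cover of $M$, call the lifts of $P$ \emph{pages} and the lifts of $H$ \emph{chambers}.

The stabilizer of a chamber is generated by the images of $a$ and $b$, which are elliptic. If their fixed trees were disjoint, the alternating word $w$ would be hyperbolic \cite[I.6]{Serre}. But $w$ is conjugate to $\lambda^{\pm1}$. So the stabilizer of each chamber fixes a nonempty subtree. Since $\Gamma$ is transitive on pages, the subtrees of any two adjacent chambers are the same distance $d$ apart.

A meridian of $K$ lifts to a loop crossing three pages $P_1,P_2,P_3$ and three chambers $H_0,H_+,H_-$, arranged like the $\lambda_l$ and the annuli $A_0,A_+,A_-$. Let $T_0,T_+,T_-$ be the subtrees of these chambers. Suppose that $d>0$. The shortest paths from $T_0$ to $T_+$ and from $T_0$ to $T_-$ begin with the same edge $e$, since otherwise $T_+$ and $T_-$ would be at least $2d$ apart. The stabilizer of $P_2$ fixes $T_0$ and $T_+$, so it fixes $e$. Similarly the stabilizer of $P_1$ fixes $e$. These two groups generate the stabilizer of $H_0$, because $\pi_1S\to\pi_1H$ is onto. Hence $e\subset T_0$, which is absurd.

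So $d=0$, and there is a point in $T_0\cap T_-$. The faces $P_1$ and $P_3$ of $H_-$ both cover $P_-$, so some $g$ in the stabilizer of $H_-$ takes $P_1$ to $P_3$. Then $g$ takes $H_0$ to the adjacent chamber $H_+$. As there is one orbit of chambers and one orbit of pages, $g$ and the stabilizer of $H_0$ generate $\Gamma$. Thus $\Gamma$ fixes a point, a contradiction.

\step{2}{The surface determines a path in the Farey graph.}
Let $F=\hat F\cap X$. By minimality $F$ is incompressible. It is neither a disc nor an annulus, so it is also boundary incompressible. The torus $\bd X$ is incompressible, since $M$ is hyperbolic and $K$ does not lie in a ball. It follows in the standard way that, in the universal cover of $X$, each lift of $F$ meets each boundary plane in at most one line.

Arrange that each of the $m$ components of $\bd F$ meets each circle of slope $\lambda$ once, where these circles foliate $\bd X$ and include the $\lambda_l$ and the boundary circles of the levels $S\times\{h\}$. An arc of $F$ with both ends on one such circle joins different components of $\bd F$. Therefore
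\begin{equation}\label{essential}
\text{no arc of $F$ in $P$, or in a level, is boundary parallel there.}
\end{equation}

Make $F$ transverse to $P$ and to the cocore of the 2-handle. We may take $S\times\{0\}$ to be the frontier of a thin neighborhood of the cocore together with the two annuli at the bottom of $A_\pm$. Make the height function Morse on $F\cap(S\times[0,1])$, with its critical points at distinct heights in $(0,1)$. For a regular value $h$, let $\cA_h$ be the set of arc components of $F\cap(S\times\{h\})$. The set $\cA_1$ is made from $F\cap P_\pm$ and $\bd F\cap A_0$.

There are $m$ ends of arcs on each circle of $\bd S$. An essential arc from a circle to itself would cut off a second circle, all of whose $m$ arcs would have to end on the first. This gives too many ends. So every arc joins distinct circles and is isotopic to a straight arc. Counting ends again, the number of arcs joining two circles equals the number joining the other two. Disjoint arcs which join complementary pairs have the same slope. Hence $\cA_h$ consists of $m_s$ copies of each of the two straight arcs of slope $s$, where $s$ runs over the vertices of a simplex of the Farey triangulation and $\sum m_s=m$. Let $z_h$ be the point with barycentric coordinates $m_s/m$.

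We have $z_0=r$. The same count in $P$ shows that each pair of its boundary circles is joined by $m/2$ arcs; in particular $m$ is even. So $z_1$ has coordinate $1/2$ at $\infty$. The remaining arcs of $\cA_1$ cross $\gamma_\infty$ once and so have integer slopes.

Only saddles can change the arcs. A saddle which merges a circle into an arc, or splits one off, does not change $z_h$. A saddle which joins two arcs is a band in a component of $S\setminus\cA_h$. By \eqref{essential}, the band cannot cut off a disc containing exactly one segment of $\bd S$. There are three possibilities.
\begin{itemize}
\item If three slopes occur, every component is a disc with two or three arcs on its boundary, and there is no such band.
\item If two slopes occur, the band joins opposite sides of one of the two parallelograms. It replaces a pair of arcs of one slope by a pair of the other.
\item If one slope occurs, the band crosses the annular component. Since $m\ge2$, the result has two slopes, and the saddle is the reverse of the previous kind.
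\end{itemize}
Thus $z_h$ moves along the edges of the Farey graph in steps of size $1/m$, and $z_1$ is the midpoint of an edge $[k,\infty]$ with $k\in\mathbb Z$.

\step{3}{The integer $k$ is $\lfloor r\rfloor$ or $\lceil r\rceil$.}
These two vertices separate $r$ from $\infty$ in the Farey graph, so the path passes through one of them. It is therefore enough to show that no $\cA_h$ contains an arc of integer slope other than $k$.

Let $T$ be the tree dual to the lifts of $F$ in the universal cover of $X$, and lift the inclusion of $S\times[0,1]$ to universal covers. Each boundary line of $\tilde S$, with its boundary orientation, crosses distinct lifts of $F$. So it determines an oriented geodesic in $T$, which does not depend on the level. If a lift of an arc of some $\cA_h$ joins two boundary lines, then their geodesics traverse a common edge in opposite directions.

A lift $\tilde A_0$ of $A_0$ likewise determines a geodesic $\alpha$. The arcs of $\cA_1$ crossing $\tilde A_0$ all have slope $k$, so they fall into consecutive bundles of $m/2$ parallel arcs. The $i$th bundle joins a boundary line on the $P_+$ side to one on the $P_-$ side. Let $\alpha_i^+$ and $\alpha_i^-$ be their geodesics. The bundles divide $\alpha$ into consecutive segments $I_i$. Each $\alpha_i^+$ traverses $I_i$ in one fixed direction of $\alpha$, and each $\alpha_i^-$ traverses $I_i$ in the other direction.

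At the common endpoint of $I_i$ and $I_{i+1}$, the geodesics $\alpha_i^+$ and $\alpha^+_{i+1}$ both continue along an edge dual to an arc of slope $\infty$. This edge is in neither $I_i$ nor $I_{i+1}$, since geodesics do not backtrack. Thus $\alpha_i^+\cap\alpha=I_i$, and in the same way $\alpha_i^-\cap\alpha=I_i$.

If $|i-i'|\ge2$, then $\alpha_i^+$ and $\alpha_{i'}^-$ are disjoint. If $|i-i'|=1$, they either both run along $\alpha$ towards the vertex $I_i\cap I_{i'}$ or both run away from it. They then traverse any common edge in the same direction. So no arc in any level joins the corresponding boundary lines when $i\ne i'$. An arc of integer slope other than $k$ would have such a lift.

\step{4}{The slope satisfies \eqref{parity}.}
Give each boundary circle of $S,P_\pm,A_0,A_\pm$ length one, using the angle divided by $\pi$ at the punctures and half the Euclidean length on $\bd A_0$. We may assume that the gluing $P_+\to P_-$ preserves these lengths. Orient the five pieces of $\bd H$ compatibly with the plane orientation of $S$, and orient every level like $S$.

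In each of these surfaces choose a reference arc in every isotopy class of essential arcs. Use straight arcs in $S$, straight arcs of slope $0$ or $\infty$ in $P_\pm$ and $A_0$, and any arcs in $A_\pm$. The \emph{twist} of an essential arc is the total signed distance traveled by its two endpoints, measured in the boundary orientation, during an isotopy from its reference arc. When arcs are concatenated, the contributions from moving the interior endpoints cancel.

Let $\tau(\Sigma)$ be $1/m$ times the total twist of the arcs of $F$ in the surface $\Sigma$, and write $\tau_h=\tau(S\times\{h\})$. Write $\doteq$ for equality up to an additive constant independent of $n$ and $F$. Since $\bd F$ has slope $\mu+n\lambda$, and since the gluing reverses orientation,
\begin{equation}\label{t1}
\tau(A_0)+\tau(A_+)+\tau(A_-)\doteq\pm n,\qquad \tau(P_+)+\tau(P_-)\doteq0 .
\end{equation}

Put $\theta(s)=\arctan(s)/\pi$. Note that $\bd S$ is oriented clockwise around each puncture. A straight arc of slope $k$ has twist $0$ in $S$, while its three pieces in $P_+,A_0,P_-$ have twists $k/6-\theta(k)$, $k/6$ and $k/6-\theta(k)$. There are $m$ arcs of slope $k$ in $\cA_1$, so
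\begin{equation}\label{t2}
\tau(P_+)+\tau(A_0)+\tau(P_-)=\tau_1+k/2-2\theta(k).
\end{equation}

Let $mR$ be the total signed distance traveled along $\bd S$ by the endpoints of $\cA_h$ as $h$ goes from $0$ to $1$. The union $A_+\cup A_-$ consists of four vertical annuli and two bottom annuli. The top circles of the vertical annuli are oriented oppositely to $\bd S$. The bottom annuli contain copies of the arcs of $\cA_0$, and are oriented oppositely to $S\times\{0\}$. Hence
\begin{equation}\label{t3}
\tau(A_+)+\tau(A_-)\doteq-R-\tau_0 .
\end{equation}

It remains to compute $\tau_1-\tau_0-R$, which is the sum of the jumps of $\tau_h$ at saddles. Merging an arc with a trivial circle does not change its twist. An essential circle disjoint from an arc encloses the two boundary circles which the arc joins. Merging with it adds one full turn at one end of the arc and subtracts one at the other, so again there is no jump.

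Consider a saddle which replaces two arcs of slope $s$ by two of slope $s'$. Let $\pi\beta\in(0,\pi)$ be the counterclockwise angle from $s$ to $s'$. We may compute the jump when the old arcs are opposite sides of a straight parallelogram. The new arcs are parallel to the other two sides but keep the old endpoints. Two corners each contribute $\beta$, and the other two each contribute $-(1-\beta)$. So $m\tau_h$ jumps by
\[
\Delta(s,s')=4\beta-2\equiv4\theta(s')-4\theta(s)\pmod 2 .
\]
We have $\Delta(s',s)=-\Delta(s,s')$, so backtracking contributes nothing. After cancelling and inserting backtracks, the path $z_h$ is an edge path from $r$ to $k$ followed by half of the edge $[k,\infty]$. A full edge takes $m$ saddles, and $\Delta(k,\infty)=-4\theta(k)$. Therefore
\begin{equation}\label{t4}
\tau_1-\tau_0-R\equiv 4\theta(k)-4\theta(r)-2\theta(k)\pmod 2 .
\end{equation}
Add \eqref{t2} and \eqref{t3}, and substitute \eqref{t1} and \eqref{t4}. The terms $\theta(k)$ cancel, and we obtain \eqref{parity}.
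\end{proof}

We turn to the geometry. Let $j$ be odd, choose heights $1>h_1>\dots>h_j>0$, and let $J_l\subset X_\infty$ be the curve $\gamma_0\times\{h_l\}$ for odd $l$ and $\gamma_\infty\times\{h_l\}$ for even $l$. Let $Z_j$ be the interior of $X_\infty\setminus\bigcup J_l$. We call the end corresponding to $\bd X_\infty$ the \emph{main cusp}. All implied constants in the next proposition and its proof are independent of $j$.

\begin{prop}\label{geometry}
The manifold $Z_j$ is hyperbolic, of volume $O(j)$. For large $j$ there is a slope $\mu_j$ on the main cusp, meeting $\lambda$ once, with the following property. The filling $Y$ of the main cusp along either $\mu_j$ or $\mu_j+\lambda$ is hyperbolic, has volume comparable to $j$, and has a geodesic core $K$. It contains a copy of $\Lambda$, carried by $B$, of curvature $O(1/j)$.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{The complete structure.}
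Cut $Z_j$ along $P$ and along the two pairs of pants in each level $h_l$. The piece below $J_j$ is a product of a pair of pants with an interval, and we collapse it. Each of the other $j$ pieces is a copy of $S\times[0,1]$ with $\gamma_\infty$ removed from one end and $\gamma_0$ from the other. We call these \emph{blocks}; they are the $A$-regions of Agol \cite{Agol}.

A block is the double of a regular ideal octahedron along four alternate faces \cite[Lemma 2.3]{Agol}. Its boundary consists of four totally geodesic thrice-punctured spheres. It has six annular cusps, each made of two squares, so each has width equal to half its circumference. Gluing the blocks gives a complete hyperbolic structure on $Z_j$ made of $2j$ octahedra. The main cusp consists of $4j+1$ annuli: one for $A_0$, and $2j$ for each of $A_+$ and $A_-$.

\step{2}{The filled structure.}
We use Thurston's gluing equations \cite[Chapter 4]{Thurston}. Cut each octahedron into four ideal tetrahedra around a diagonal. The double of a block is a finite volume hyperbolic manifold with six cusps, triangulated by positively oriented tetrahedra. The solutions of its edge equations near the complete one are parametrized holomorphically by the logarithmic holonomies of one primitive curve on each cusp \cite[Section 4]{NZ}. We take these curves to be the cores of the six annuli.

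For small $u\in\mathbb C$, give each block the shapes for which the core of an annulus has logarithmic holonomy $u$ if it is a copy of the oriented curve $\lambda$ in the main cusp, and $0$ otherwise. Only finitely many holomorphic families of blocks occur. This makes the estimates below uniform in $j$.

These shapes satisfy the edge equations of $Z_j$. We need only check the three edges $e_1,e_2,e_3$ of a pair of pants along which we glued. Let $\pi i+\zeta_l^+$ and $\pi i+\zeta_l^-$ be the sums of the logarithmic shape parameters around $e_l$ on its two sides. With a suitable orientation, the curve around the puncture where $e_l$ and $e_{l'}$ end has logarithmic holonomy $\zeta_l^++\zeta_{l'}^+$ on one side and $-\zeta_l^--\zeta_{l'}^-$ on the other. These agree by construction for all three pairs $l,l'$. So $\zeta_l^++\zeta_l^-=0$ for each $l$, as required. The cusps at the $J_l$ remain complete, since each contains a curve with parabolic holonomy.

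At $u=0$, scale the main cusp so that $\lambda$ is translation by $1$. Each annulus then lifts to a horizontal strip of height $1/2$. For $u\ne0$, develop the cusp into $\mathbb C^*$ so that $\lambda$ acts by $z\mapsto e^uz$. If $z,z'$ are neighboring vertices whose difference at $u=0$ is $\omega$, then
\begin{equation}\label{log}
\log(z'/z)=\omega u+O(u^2),
\end{equation}
and the left side is holomorphic in $u$. To see this, use the affine coordinate in which the first vertex is $0$ and its image under $\lambda$ is $1$. Then $z'/z=1+\omega(u)(e^u-1)$, where $\omega(u)$ is the coordinate of the second vertex.

Crossing all $4j+1$ annuli vertically, and then moving horizontally by $0$ or $1/2$, gives a closed curve $\mu_j$ meeting $\lambda$ once. By \eqref{log}, the logarithmic holonomy of either $\mu_j$ or $\mu_j+\lambda$ has the form
\[
v(u)=\bigl(2ji+O(1)\bigr)u+O(j|u|^2).
\]
By Rouch\'e's theorem, for large $j$ the equation $v(u)=2\pi i$ has a solution with
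\begin{equation}\label{u}
u=\pi/j+O(j^{-2}).
\end{equation}
The tetrahedra are still positively oriented. So the completion of this structure is a hyperbolic structure on the filling $Y$, in which $K$ is a geodesic of complex length $u$.

\step{3}{The branched surface.}
Lift $K$ to the vertical axis of upper half-space. Use cylindrical coordinates $(\rho,\vartheta,t)$ about it, so that a point has horizontal position $z=e^{t+i\vartheta}\tanh\rho$ and height $e^t/\cosh\rho$. Put
\[
\kappa=\operatorname{Im}u/\operatorname{Re}u=O(1/j),\qquad \psi=\vartheta-\kappa t .
\]
The function $\psi$ is well defined modulo $2\pi$ in a tube around $K$, away from $K$ itself.

A triangle of the cusp triangulation near $z$ has diameter comparable to $|uz|$. So for a fixed large constant $A$, the tube $U$ of radius $\rho_0$, where $\sinh\rho_0=1/(A|u|)$, meets each tetrahedron only in disjoint neighborhoods of its ideal vertices. Hence $U$ is embedded in $Y$. Its volume is comparable to $j$, and therefore so is $\vol(Y)$.

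The surface $P$ is embedded in $Y\setminus K$ as a union of two ideal triangles, bent by angles $O(1/j)$. Inside $U$ it consists of three vertical walls over polygonal spirals, one for each $\lambda_l$. Choose a vertex $z_l$ of each spiral along our vertical path, and consider the wall over the logarithmic spiral $z_le^{\mathbb Ru}$. Its equation is
\[
\psi=\psi_l+\kappa\log\tanh\rho,\qquad \psi_l=\operatorname{Im}\log z_l-\kappa\operatorname{Re}\log z_l .
\]
The Euclidean curvature of this spiral is at most $|\kappa|/|z|$, so the wall has curvature at most $|\kappa|/\sinh\rho$. By \eqref{log} and \eqref{u},
\begin{equation}\label{angles}
\psi_2-\psi_1=\pi/(2j)+O(j^{-2}),\qquad \psi_3-\psi_2=\pi+O(1/j).
\end{equation}
In particular the three new walls are disjoint.

The part of $P$ outside the tube $\rho\le\rho_0-1$ lies in a compact piece of the top block. As $j\to\infty$ this piece converges to its shape at $u=0$, where $P$ is embedded and totally geodesic. Cover this part of $P$ by a bounded number of balls of a fixed small radius. In each ball both $P$ and the new wall, where it is defined, are graphs over one totally geodesic disc of functions with $C^1$ norm $O(1/j)$. Mollify at a fixed scale and patch with a partition of unity. This replaces $P$ by a smooth embedded surface which agrees with the new walls for $\rho\le\rho_0-1$ and has curvature $O(1/j)$ outside the tube $\rho\le1$.

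Finally we merge the sheets. Let $\chi(\rho)\in[0,1]$ be a fixed smooth function which vanishes exactly for $\rho\le1$ and equals $1$ for $\rho\ge2$. Put $\bar\psi_1=\bar\psi_2=\psi_1$ and $\bar\psi_3=\psi_1+\pi$, and replace the $l$th wall by
\[
\psi=(1-\chi)\bar\psi_l+\chi\,(\psi_l+\kappa\log\tanh\rho).
\]
For $\rho>1$ the three sheets are disjoint. For $\rho\le1$ the first two coincide, and together with the third they form a smooth helicoid through $K$. By \eqref{angles}, in the region $\rho\le2$ every sheet is locally $O(1/j)$-close in $C^2$ to a totally geodesic plane containing the axis. We have thus embedded $B$ in $Y$ with curvature $O(1/j)$.

\step{4}{The lamination.}
Let $\iota:P\to B$ be the resulting immersion. Co-orient $P$ towards its $P_+$ side. Then the first sheet points towards the second, across $A_0$, and the second and third both point into $A_+$. So the co-orientations agree along $K$. Choose a smooth vector field on $Y$ which is positively transverse to $B$, and let $\xi_s$ be its flow.

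Choose a smooth function $g:P\times[0,1]\to[0,1]$, affine and strictly increasing in the second variable, such that in the region $\rho\le2$ we have $g(p,x)=x/3$, $(x+2)/3$ and $x$ on the first, second and third sheets respectively. For small $\eta>0$ the map
\[
(p,x)\longmapsto\xi_{\eta g(p,x)}(\iota(p))
\]
is injective on $\operatorname{int}P\times[0,1]$. Indeed, by compactness and transversality, a short flow segment can join distinct points of $\operatorname{int}P$ only if they lie on the first and second sheets. There the second sheet is on or above the first, and it is moved strictly farther. Along $\bd P\times\cC$ the map makes exactly the identifications which define $\Lambda$, and it makes them smoothly. So the image of $P\times\cC$ is a copy of $\Lambda$. Its leaves converge to $B$ in $C^2$ as $\eta\to0$, so for small $\eta$ it has curvature $O(1/j)$.
\end{proof}

We can now prove Theorem \ref{thm1}. Fix a large odd $j$, and let $Y$ and $Y'$ be the two manifolds of Proposition \ref{geometry}. In both, perform $1/N$ surgery on every $J_l$, using the framing given by the levels. By Thurston's Dehn surgery theorem \cite{Thurston,BP}, for large $N$ the results are closed hyperbolic manifolds, whose volumes converge to those of $Y$ and $Y'$ and whose metrics converge smoothly on compact sets. So for large $N$ both have volume comparable to $j$ and contain $\Lambda$ with curvature $O(1/j)$. In both, $K$ has small geodesic curvature and is therefore homotopically nontrivial.

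Surgery on $J_l$ reglues its level by the $N$th power of a Dehn twist. The twists about $\gamma_\infty$ and $\gamma_0$ act on slopes by $\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$. Applying their $N$th powers alternately to $\infty$, starting and ending with $\gamma_0$, gives a slope $r=p/q$ with $q$ even and $q\ge2N$. Our two manifolds are thus consecutive fillings of this $X_r$. They are homology spheres, and by Proposition \ref{nonhaken} one of them is non-Haken. Call it $M_j$, and let $\cL_j$ be its copy of $\Lambda$.

It remains to look at the complement of $\cL_j$. The products of $P$ with the gaps of $\cC$ fit together to form $\Sigma\times I$, where $\Sigma$ is a binary tree of pants with one boundary circle. The complement is connected, and its completion is obtained by attaching $\Sigma\times I$ to $H$ along $A_0$. It has two boundary components, so if it were an interval bundle it would be a product. By van Kampen's theorem, $\pi_1(P_+\cup A_+)\to\pi_1H$ would then be onto. By Nielsen's theorem on bases of a free group of rank two, $w$ would be conjugate to $[a,b]^{\pm1}$. But $w$ is cyclically reduced of length $2q>4$. \hfill$\Box$

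\section{Proof of Theorem \ref{thm2}}

Write $M=\h^3/\Gamma$, $V=\vol(M)$ and $\delta=c/V^2$. Since $V$ has a universal positive lower bound, we can make $\delta$ as small as we like by choosing $c$. The constants implied by $\lesssim$ and $\gtrsim$ are universal and independent of $c$. Until the last step, a \emph{leaf} means a leaf of the lift of $\cL$ to $\h^3$, so each leaf is a $\delta$-plane.

As in \cite{Breslin}, fix a small $\epsilon>0$ such that among any three disjoint $\frac12$-planes meeting a ball of radius $\epsilon$, one separates the other two. Such an $\epsilon$ exists because near a small ball the planes are disjoint graphs over a common disc. Call two distinct leaves \emph{adjacent} if no leaf separates them. By the choice of $\epsilon$,
\begin{equation}\label{three}
\begin{gathered}
\text{if two adjacent leaves meet a ball of radius $\epsilon$,}\\
\text{then no leaf between them meets this ball.}
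\end{gathered}
\end{equation}
Call two leaves \emph{parallel} if they have the same boundary at infinity. Our aim is to show that leaves which come close are parallel. The main estimate is a quantitative form of Breslin's idea of finding volume where two neighboring leaves diverge.

Let $d$ be the signed distance from a leaf $L'$, and put $f=\sinh d$. If $L'$ has principal curvatures $k_1,k_2$, then the level sets of $d$ have principal curvatures $(\tanh d+k_i)/(1+k_i\tanh d)$. It follows that
\begin{equation}\label{hess}
|\operatorname{Hess}f-f\,g_{\h^3}|\le2\delta .
\end{equation}
Let $L$ be another leaf, on the positive side of $L'$. Since $|\nabla f|\le1+f$ there, along any unit speed geodesic of $L$ we have
\[
|f''-f|\le3\delta+\delta f .
\]
This has two consequences for the restriction of $f$ to $L$.
\begin{itemize}
\item[(a)] We have $f''\geq\delta/2$ wherever $f\ge4\delta$. So the sets $\{f\le t\}$ are convex in $L$ for $t\ge4\delta$, and if $f$ is bounded then $f\le4\delta$.
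\item[(b)] The function $\phi=f+3\delta$ is positive and satisfies $\phi''\le(1+\delta)\phi$ along every complete geodesic. By Sturm comparison $|\phi'|\le(1+\delta)\phi$, since otherwise $\phi$ would reach zero. So $\log\phi$ is $(1+\delta)$-Lipschitz on $L$.
\end{itemize}
The function $f$ is bounded on $L$ exactly when $L$ and $L'$ are parallel, since the leaves are quasi-isometrically embedded and one Jordan curve cannot properly contain another. In that case $f\le4\delta$ and $|\nabla^L f|\le8\delta$. Nearest point projection $L\to L'$ is then a proper local diffeomorphism. So $L$ is a normal graph over $L'$, of height at most $4\delta$ and slope $O(\delta)$.

\step{1}{If $\gamma\in\Gamma\setminus\{1\}$ preserves a leaf $L$, then its translation length is $\gtrsim1/V$.}
Let $\gamma_0$ generate the stabilizer of the axis of $\gamma$, and let $\ell_0$ be its translation length. It is enough to bound $\ell_0$, and we may assume that $\ell_0$ is small.

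The distance to $L$ is bounded along the axis, so by \eqref{hess} it is at most $2\delta$. The finitely many leaves $\gamma_0^nL$ therefore all meet one ball of radius $\epsilon$, and they are linearly ordered by separation. The element $\gamma_0$ preserves or reverses this order. Hence $\gamma_1=\gamma_0^2$ preserves $L$ and each of its sides.

The surface $L$ has curvature close to $-1$ and is $2$-bilipschitz embedded. So $\gamma_1$ translates a geodesic of $L$ by at most $4\ell_0$. The frame formed by the tangent, conormal and normal along this geodesic has covariant derivative $O(\delta)$, and it is preserved by $\gamma_1$. Thus $\gamma_1$ moves a frame, based at some point $x$, a distance $\lesssim\ell_0$ in the frame bundle. It therefore moves every point of the ball $B(x,R)$ a distance $\lesssim\ell_0e^R$. So the Margulis tube around the axis has radius $R$ with $e^R\gtrsim1/\ell_0$, and
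\[
V\ge\pi\ell_0\sinh^2R\gtrsim1/\ell_0 .
\]

\step{2}{Adjacent leaves at distance less than $100\delta$ are parallel.}
Suppose that $L$ and $L'$ are such leaves and are not parallel. Let $\Gamma_1$ be the subgroup of $\Gamma$ preserving both, and put $Q=\{f\le300\delta\}\subset L$. By (a) and (b), $Q$ is a proper convex subset of $L$ which contains a disc of radius one. Also by (a), $\bd Q$ is smooth and $f$ increases to infinity along each outward normal ray. Let $\ell$ be the length of $\bd Q/\Gamma_1$. We will show that
\begin{equation}\label{ell}
1/V\lesssim\ell\lesssim\delta V .
\end{equation}
This says that $c=\delta V^2\gtrsim1$, which is a contradiction for small $c$.

Put $\epsilon'=\epsilon/10$. By (b), each outward normal ray reaches the level $f=\epsilon'$ no earlier than the time
\[
D=(1+\delta)^{-1}\log\bigl(\epsilon'/(303\delta)\bigr),
\]
and it then stays in $E=\{\epsilon'\le f\le3\epsilon'\}$ for a further unit of time. The Gauss curvature of $L$ is at most $-(1-\delta)^2$, and $Q$ is convex. So the outward normal exponential map of $\bd Q$ is injective, with Jacobian at least $\cosh((1-\delta)t)$ at time $t$. Since $\delta^\delta$ is bounded below, $\cosh((1-\delta)D)\gtrsim1/\delta$. Hence
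\[
\operatorname{area}(E/\Gamma_1)\gtrsim\ell/\delta .
\]

Let $\Omega\subset\h^3$ be the union of the open normal segments of length $\epsilon'/2$ which leave $E$ on the side facing $L'$. Then $\vol(\Omega/\Gamma_1)\gtrsim\ell/\delta$. Each $x\in\Omega$ lies between $L$ and $L'$ and is within $\epsilon$ of both. By \eqref{three}, $L$ and $L'$ are the only leaves which meet $B(x,\epsilon)$ and are not separated from $x$ by another leaf. So $x$ determines the pair $\{L,L'\}$, and any $\gamma\in\Gamma$ with $\gamma\Omega\cap\Omega\neq\emptyset$ preserves this pair. The map $\Omega/\Gamma_1\to M$ is therefore at most two-to-one. This proves the upper bound in \eqref{ell}.

In particular $\ell$ is finite. If a component of $\bd Q$ is a circle, then $Q$ is a compact disc, $\Gamma_1$ is trivial, and $\ell\ge2\pi$. Otherwise $\bd Q$ contains a properly embedded line whose image in $L/\Gamma_1$ has length at most $\ell$. Some nontrivial element of $\Gamma_1$ then has translation length at most $\ell$, and Step 1 applies. In both cases we get the lower bound in \eqref{ell}.

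\step{3}{Any two leaves at distance less than $100\delta$ are parallel.}
Suppose that $L$ and $L'$ are such leaves and are not parallel, and let $W$ be the open region between them. Choose a geodesic segment $\sigma$ from $L$ to $L'$, of length less than $100\delta$, whose interior lies in $W$. Every leaf meeting the interior of $\sigma$ lies in $W$, and so separates $L$ from $L'$ by the choice of $\epsilon$.

Near a point of $\bd L\setminus\bd L'$ at infinity, $W$ coincides with one side of $L$. So $W$ contains a hyperbolic half-space disjoint from $\sigma$. Choose an element of $\Gamma$ with attracting fixed point in the interior of the ideal boundary of this half-space and with repelling fixed point off $\bd L$. A high power of it takes $L$ to a leaf $L''\subset W$ which misses $\sigma$.

Fix $x\in L''$. Fix also a point $y$ on the far side of $L$ from $W$, and a point $y'$ on the far side of $L'$. Every leaf meeting $\sigma$ separates $y$ from $y'$, so it separates $x$ from exactly one of them. This divides the intersection of $\sigma$ with the lamination into two disjoint subsets, each containing an endpoint of $\sigma$. Both subsets are closed, because leaves through converging points converge on compact sets.

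So there is a subsegment of $\sigma$, with interior disjoint from the lamination, whose endpoints lie on a leaf $L_1$ separating $x$ from $y$ and a leaf $L_2$ separating $x$ from $y'$. These leaves are adjacent, and $x$ lies between them. By Step 2 they are parallel, so $x$ is within $4\delta$ of both. The leaf $L''$ through $x$ now contradicts \eqref{three}.

\step{4}{The closed leaves.}
By Step 3, the union of each parallel class of leaves is closed, and distinct classes are at least $100\delta$ apart. The leaves of one class are disjoint graphs of height at most $4\delta$ over any one of them. So the class has two extreme leaves $L_-$ and $L_+$, possibly equal, and lies in the closed slab between them. These slabs form a disjoint, locally finite, $\Gamma$-invariant family. They project to finitely many disjoint compact submanifolds of $M$, and the extreme leaves project to closed leaves of $\cL$.

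Suppose that $L_-\ne L_+$, and let $d_\pm$ be the distance from $L_\pm$. In the slab, $\nabla d_-$ and $-\nabla d_+$ are $O(\delta)$-close to each other and to the normals of the leaves. The flow lines of $\nabla d_--\nabla d_+$ fiber the slab by intervals transverse to the leaves. This fibration is invariant under the stabilizer of the slab, so the image of the slab in $M$ is an interval bundle as claimed.

Finally, consider a lift of a boundary leaf which is not extreme in its class. On its boundary side there is a next leaf in the class. The region between the two is a complementary region, and by the previous paragraph it projects to an interval bundle over a surface. If there are no such regions, every boundary leaf lifts to an extreme leaf and is closed. \hfill$\Box$

\medskip
The second factor of $V$ in Theorem \ref{thm2} comes only from Step 1. If every closed geodesic in $M$ has length at least $\ell_*\le1$, then the lower bound in \eqref{ell} can be replaced by $\ell\ge\ell_*$. The conclusion of the theorem then holds for curvature at most $c\,\ell_*/V$.

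\end{document}
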